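\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1:}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf Algebraic integrals of\\[2mm] hyperk\"ahler geodesic flows}
\end{center}
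\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $M$ be a compact hyperk\"ahler manifold with holonomy $\Sp(n)$, for example a K3 surface with a Ricci-flat K\"ahler metric. A function on an open subset of $TM$ is called {\bf algebraic in the velocities} if its restriction to each tangent space is an algebraic function. We prove that every such first integral of the geodesic flow, however small its domain, is functionally dependent on the energy. This stays true after adding any potential and any magnetic field. For the geodesic flow it also holds for integrals which are meromorphic near a point of the zero section. The proof has two parts. On any real analytic Riemannian manifold, we show that a germ of a rational first integral can be continued along every path. On a hyperk\"ahler manifold, we then convert a global rational integral into holomorphic tensors on a general fibre of the twistor projection, and show that these tensors are parallel.
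\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{Geodesics of Ricci-flat metrics}

Consider a free particle on a K3 surface with a Ricci-flat K\"ahler metric. Does it have a conserved quantity, other than its energy, which depends algebraically on its velocity? For the three-body problem, the question of algebraic integrals was answered in the negative by Bruns \cite{Br}. His proof uses the explicit equations of motion. For a K3 surface we have no closed formula for the metric, and its geodesics have been studied mostly near degenerations (\cite{GD}, \cite{Ly}, \cite{O}). The local models near an orbifold limit, flat space and the Eguchi--Hanson space, have completely integrable geodesic flows.

The known obstructions do not answer this question. Integrals linear in the velocities are Killing fields. They are excluded by Bochner's theorem, and locally by Nomizu's continuation theorem \cite{N}. The obstructions of Kozlov, Kolokol'tsov and Taimanov (\cite{Koz1}, \cite{Kol}, \cite{T}) need an infinite fundamental group. Every metric on a K3 surface has positive topological entropy (see \cite{P}), so the recent preprint of Liu, Liu and Zhang \cite{LLZ} rules out a complete commuting system of global analytic integrals. That leaves room for a single additional integral, and for integrals which are local or have poles. Kruglikov and Matveev \cite{KM} showed that a generic metric has no additional polynomial integrals, even locally, but this gives no information about a finite-dimensional family such as the Ricci-flat metrics.

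The question also does not reduce to polynomial integrals, that is, to Killing tensors. The equation for a rational integral is nonlinear, and Kozlov \cite{Koz2} found local metrics with rational integrals of arbitrary degree which cannot be reduced to simpler ones. See \cite{Kr} for a recent account.

In this paper we answer the question for all compact, simply connected hyperk\"ahler manifolds. No genericity assumption is made on the metric.

\subsection{Continuation of rational integrals}

The passage from local to global integrals rests on the following extension of Nomizu's theorem. A {\bf rational integral} is a first integral of the geodesic flow which, locally on the base, is a quotient of two polynomials in the velocities with real analytic coefficients.

\begin{theorem}\label{intro-cont}
Let $M$ be a connected, simply connected, real analytic Riemannian manifold. Then every germ of a rational integral at a point of $M$ extends uniquely to a rational integral over $M$.
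\end{theorem}

\begin{proof}
See Theorem \ref{cont}.
\end{proof}

A rational function of bounded degree is determined by finitely many of its values, and the values of an integral are carried along geodesics. Kruglikov and Matveev used this to obtain finite-dimensionality results (\cite{KM}, \cite[Section 2]{Kr}). Verbitsky \cite[Section 3]{V2} used interpolation along a family of curves, followed by analytic continuation, to extend meromorphic functions from a neighbourhood of a rational curve. Our proof combines these two techniques.

\subsection{A Bruns theorem for hyperk\"ahler manifolds}

\begin{definition}
Let $W\subset TM$ be open. A $C^1$-function $F:W\to\C$ is {\bf algebraic in the velocities} if for each $x\in M$ there is a nonzero polynomial $\Phi_x(u,t)$ such that $\Phi_x(u,F(x,u))=0$ for all $u\in W\cap T_xM$. Nothing is assumed about the dependence of $\Phi_x$ on $x$.
\end{definition}

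A compact, simply connected hyperk\"ahler manifold is a Riemannian product $M=M_1\times\dots\times M_r$, where $M_a$ has holonomy $\Sp(n_a)$ (\cite{Bea}). For a tangent vector $u=(u_1,\dots,u_r)$ put $H_a(u)=|u_a|^2$. These functions are first integrals. We call a function $F$ {\bf trivial} if
\[
dF\wedge dH_1\wedge\dots\wedge dH_r=0.
\]

\begin{theorem}\label{main}
Let $M$ be a compact, simply connected hyperk\"ahler manifold, $W\subset TM$ a connected open set, and $F$ a first integral of the geodesic flow on $W$. Assume one of the following.
\begin{description}
\item[(i)] $F$ is algebraic in the velocities.
\item[(ii)] $W$ meets the zero section, and $F$ is a quotient of two real analytic functions on $W$.
\end{description}
Then $F$ is trivial.
\end{theorem}

\begin{proof}
See Subsection \ref{sec-alg}.
\end{proof}

Some assumption of this kind is necessary. Near a nonzero tangent vector the flow can be rectified, so it has $2\dim_\R M-1$ independent analytic integrals there.

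Forces do not help to create integrals.

\begin{theorem}\label{forces}
Let $M$ be as above, with $r=1$. Let $V$ be a smooth function and $B$ a smooth field of skew-symmetric endomorphisms on an open subset of $M$. Consider the equation
\begin{equation}\label{newton}
\nabla_{\dot x}\dot x=B\dot x-\operatorname{grad}V,
\end{equation}
with the energy integral $\cE=|\dot x|^2+2V$. Then every local first integral $F$ of \eqref{newton} which is algebraic in the velocities satisfies $dF\wedge d\cE=0$.
\end{theorem}

\begin{proof}
See Subsection \ref{sec-forces}.
\end{proof}

On a Riemann surface, the extreme coefficient of a polynomial integral is a holomorphic tensor. This observation goes back to Birkhoff and is the basis of \cite{Kol}. We show that on a K\"ahler manifold of any dimension, the extreme term of a rational integral is a meromorphic function on a holomorphic bundle of affine spaces. A hyperk\"ahler metric is K\"ahler for a two-sphere of complex structures. For a general one, this bundle has only the obvious meromorphic functions which are rational on the fibres. This last step is not available for holonomy $\operatorname{SU}(n)$, $n\geq3$, where the manifold is projective, and we do not treat that case.

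\section{Hyperk\"ahler manifolds and geodesic flows}

\subsection{Hyperk\"ahler manifolds}

\begin{definition}
A {\bf hyperk\"ahler manifold} is a Riemannian manifold $(M,g)$ with a parallel action of the quaternions on $TM$, such that unit quaternions act by isometries. An imaginary unit quaternion $I\in S^2$ defines {\bf an induced complex structure}. The metric $g$ is Ricci-flat and K\"ahler on $(M,I)$, with K\"ahler form $\omega_I$.
\end{definition}

The metric is real analytic, both in normal coordinates and in holomorphic coordinates on $(M,I)$ (\cite{DK}). The next claim is well known (\cite{F}, \cite{V1}). We recall its proof.

\begin{claim}\label{generic}
Let $M$ be a compact hyperk\"ahler manifold. For all $I\in S^2$ outside a countable set, every holomorphic line bundle on $(M,I)$ has degree zero with respect to $\omega_I$.
\end{claim}

\begin{proof}
The group $\Sp(1)$ of unit quaternions acts on 2-forms by parallel endomorphisms, so it preserves harmonic forms. A 2-form has type $(1,1)$ for $I$ if and only if it is fixed by the circle $\{e^{\theta I}\}$. Two distinct circles of this kind generate $\Sp(1)$. Hence a harmonic form which is not $\Sp(1)$-invariant has type $(1,1)$ for at most two values of $I$. Discard these values for all harmonic forms with integral periods. For the remaining $I$, the first Chern class of any holomorphic line bundle is represented by an invariant form. An invariant form is pointwise orthogonal to $\omega_I$, because the K\"ahler forms span a nontrivial irreducible representation of $\Sp(1)$.
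\end{proof}

We call such a complex structure {\bf general}. We use the following form of Bochner's theorem.

\begin{theorem}\label{bochner}
Let $M$ be a compact Ricci-flat K\"ahler manifold, $E$ a direct sum of tensor products of symmetric powers of $T^{1,0}M$ and $\Omega^1M$, and $L$ a holomorphic line bundle of degree zero. Give $L$ a Hermitian metric with zero mean curvature, which exists by Hodge theory. Then every holomorphic section of $E\otimes L$ is parallel.
\end{theorem}

\begin{proof}
The mean curvature of $E\otimes L$ vanishes, so \cite[Chapter III, \S1]{Kob} applies.
\end{proof}

\subsection{Rational functions of the velocities}

Let $M$ be a real analytic Riemannian manifold of dimension $m$. Denote by $\cA$ the sheaf of complex-valued real analytic functions on $M$, and by $\cA[u]$ the sheaf of functions on $TM$ which are polynomial on the fibres with coefficients in $\cA$. Its stalks are integral domains. Let $\cK$ be its sheaf of fractions, with stalks $\cK_x=\Frac\cA_x[u]$. A section of $\cK$ over a connected open set is determined by any one of its germs.

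The {\bf geodesic vector field}
\[
D=u^i\frac{\partial}{\partial x^i}-\Gamma^i_{jk}u^ju^k\frac{\partial}{\partial u^i}
\]
is a derivation of $\cA[u]$ which raises the degree by one. The {\bf sheaf of rational integrals} is $\cI=\ker(D:\cK\to\cK)$.

\subsection{The geodesic flow of a K\"ahler metric}\label{sec-kahler}

Suppose now that the metric is K\"ahler and real analytic in holomorphic coordinates $z^1,\dots,z^n$. A tangent vector $u$ has components $v^i,\bar v^i$, and $\cA[u]=\cA[v,\bar v]$. We have $D=D'+D''$, where
\[
D'=v^i\frac{\partial}{\partial z^i}-\Gamma^i_{jk}v^jv^k\frac{\partial}{\partial v^i},
\qquad D''=\overline{D'}.
\]
Define the {\bf weight} of a monomial as its degree in $v$ minus its degree in $\bar v$. Then $D'$ raises the weight by one and $D''$ lowers it by one. These notions do not depend on the coordinates.

Choose a local K\"ahler potential $\varphi$, so that $g_{i\bar j}=\partial_i\partial_{\bar j}\varphi$, and put
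\[
q_i=\frac{\partial\varphi}{\partial z^i},\qquad \eta_i=g_{i\bar j}\bar v^j.
\]
The matrix $\partial q_i/\partial\bar z^j=g_{i\bar j}$ is invertible. Therefore $\cA_x$ is the ring of convergent power series in $z-z(x)$ and $q-q(x)$, and $\cA_x[u]=\cA_x[v,\eta]$. In other words, we may treat $z,q,v,\eta$ as independent complex variables.

\begin{claim}\label{flat}
In these variables, $D''=\sum_i\eta_i\,\partial/\partial q_i$.
\end{claim}

\begin{proof}
Clearly $D''z^i=D''v^i=0$ and $D''q_i=\eta_i$. Finally,
\[
D''\eta_i=\Big(\partial_{\bar k}g_{i\bar j}-g_{i\bar l}\,\overline{\Gamma^l_{jk}}\Big)\bar v^j\bar v^k=0
\]
by the formula for the Christoffel symbols of a K\"ahler metric.
\end{proof}

\begin{definition}
Let $\cR\subset\cA[u]$ be the sheaf of polynomials in $q,v,\eta$ with holomorphic coefficients, and $\cR_d\subset\cR$ the subsheaf of polynomials of total degree at most $d$.
\end{definition}

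A change of potential adds holomorphic functions to the $q_i$. Under a change of coordinates, $v$ transforms as a vector, and $q$ and $\eta$ as covectors. Hence $\cR$ and $\cR_d$ are globally defined, and $\cR_d$ is a holomorphic vector bundle. Each stalk $\cR_x$ is a polynomial ring in $3n$ variables over $\cO_x$.

\begin{remark}
These constructions are standard. The $q_i$ are fibre coordinates on the twisted cotangent bundle, or canonical extension, of $M$ (\cite{Do}, \cite{GW}). Claim \ref{flat} expresses the flatness of the Levi-Civita connection in the $(0,1)$-directions, which was exploited by Kapranov \cite{Ka}.
\end{remark}

\section{Continuation of rational integrals}

\subsection{Interpolation}

The following lemma will be applied twice.

\begin{lemma}\label{interp}
Let $R$ be a $\C$-algebra of functions on a set $Y$, and assume that $R$ is an integral domain. For each $y\in Y$, let $P_y$ and $Q_y\neq0$ be polynomials on $\C^m$ of degree at most $d$. Let $\alpha_a,\beta_a\in R$ and $\xi_a\in R^m$ be given for $a$ in an index set $J$. Assume that for every $y\in Y$:
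\begin{description}
\item[(i)] the set $\{\xi_a(y):a\in J\}$ is Zariski dense in $\C^m$;
\item[(ii)] $\beta_a(y)\neq0$ and $P_y(\xi_a(y))\,\beta_a(y)=Q_y(\xi_a(y))\,\alpha_a(y)$ for all $a\in J$.
\end{description}
Then there are polynomials $A$ and $C\neq0$ in $m$ variables, with coefficients in $R$, such that $A_yQ_y=C_yP_y$ for all $y\in Y$.
\end{lemma}

\begin{proof}
Consider the equations
\[
A(\xi_a)\,\beta_a-C(\xi_a)\,\alpha_a=0,\qquad a\in J,
\]
for a pair of polynomials $(A,C)$ of degree at most $d$. This is a linear system over $R$ with a finite number $N$ of unknowns. Its value at any $y\in Y$ has the nonzero solution $(P_y,Q_y)$, so all its $N\times N$ minors are zero. Hence it has a nonzero solution over $\Frac R$. Clearing denominators, we get a nonzero solution $(A,C)$ over $R$.

At the point $\xi_a(y)$, the values of $(A_y,C_y)$ and of $(P_y,Q_y)$ are both multiples of the nonzero vector $(\alpha_a(y),\beta_a(y))$. Thus $A_yQ_y-C_yP_y$ vanishes at all these points, and it is zero by (i). If $C$ were zero, then $A$ would be zero as well.
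\end{proof}

\subsection{Continuation along geodesics}

Let $M$ be a real analytic Riemannian manifold. Every point has a geodesically convex neighbourhood $G$ which lies in an analytic chart, and for which the map $\ell(y,a)=\exp_y^{-1}(a)$ is defined and analytic on $G\times G$. We call such sets {\bf convex}, and identify $TG$ with $G\times\R^m$. The next proposition gives regularity and continuation at once.

\begin{proposition}\label{local}
Let $G$ be convex and $U\subset G$ open. Let $P,Q$ be polynomials in $u$ with $C^1$ coefficients on $U$, such that $D(P/Q)=0$ wherever $Q\neq0$. Let $x\in U$ be a point with $Q(x,\cdot)\neq0$. Then there are polynomials $A$ and $C\neq0$ in $u$, with coefficients analytic on all of $G$, such that $D(A/C)=0$ and $AQ=CP$ over a neighbourhood of $x$.
\end{proposition}

\begin{proof}
Choose $u_0\in T_xM$ with $Q(x,u_0)\neq0$. Take $\varepsilon>0$ so small that the trajectory of $(x,u_0)$ stays in the open set $\{Q\neq0\}\subset TU$ up to time $\varepsilon$, and that $a_0=\exp_x(\varepsilon u_0)$ satisfies $\ell(x,a_0)=\varepsilon u_0$.

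The geodesic which goes from $y$ to $a$ in time $\varepsilon$ has initial velocity $\ell(y,a)/\varepsilon$ and final velocity $-\ell(a,y)/\varepsilon$. There are neighbourhoods $Y$ of $x$ and $J$ of $a_0$ such that $Q$ does not vanish along this geodesic for $y\in Y$, $a\in J$. Then $P/Q$ takes the same value at both ends. Put
\[
\xi_a(y)=\frac{\ell(y,a)}{\varepsilon},\quad
\alpha_a(y)=P\Big(a,-\frac{\ell(a,y)}{\varepsilon}\Big),\quad
\beta_a(y)=Q\Big(a,-\frac{\ell(a,y)}{\varepsilon}\Big).
\]
For fixed $a\in J$, these are analytic functions of $y$ on the whole of $G$. For fixed $y\in Y$, the vectors $\xi_a(y)$ fill an open subset of $\R^m$.

Apply Lemma \ref{interp} to the integral domain $R=\cA(G)$, regarded as an algebra of functions on $Y$. We obtain $A$ and $C\neq0$ with $AQ=CP$ over $Y$. The analytic function $C\,DA-A\,DC$ vanishes on the nonempty open subset of $TY$ where $CQ\neq0$. Hence it vanishes on $TG$.
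\end{proof}

\begin{theorem}\label{cont}
The sheaf $\cI$ is locally constant. If $M$ is connected and simply connected, the map $\cI(M)\to\cI_x$ is an isomorphism for every $x\in M$.
\end{theorem}

\begin{proof}
It suffices to show that $\cI(G)\to\cI_x$ is bijective whenever $G$ is convex and $x\in G$. It is injective because $G$ is connected. Represent a germ in $\cI_x$ as $P/Q$ over a connected neighbourhood $U\subset G$ of $x$. Apply Proposition \ref{local} at any point of $U$ where $Q$ is not the zero polynomial. The coefficients of $P$ and $Q$ are now analytic, so the identity $AQ=CP$ holds over all of $U$. Thus $A/C\in\cI(G)$ has the given germ at $x$.
\end{proof}

\subsection{Integrals of $D''$}

An element of $\cK_x$ is rational in $v$ and $\eta$, but only meromorphic in $q$. Interpolation along the straight lines of Claim \ref{flat} improves this for integrals of $D''$.

\begin{proposition}\label{rational}
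Let $M$ be a real analytic K\"ahler manifold, and let $f\in\cK_x$ satisfy $D''f=0$. Then $f\in\Frac\cR_x$.
\end{proposition}

\begin{proof}
Write $f=P/Q$. Here $P(z,q,v,\eta)$ and $Q(z,q,v,\eta)$ are polynomial in $(v,\eta)$ and holomorphic in $(z,q)\in\Delta\times\Delta'$, where $\Delta,\Delta'\subset\C^n$ are polydiscs centred at $z(x)$ and $q(x)$. By Claim \ref{flat}, $f$ is constant along every segment $t\mapsto(z,q+t\eta,v,\eta)$ on which $Q\neq0$.

Choose a point $(z_0,q_0,v_0,\eta_0)$ where $Q\neq0$, and $\varepsilon>0$ such that its segment stays in $\{Q\neq0\}$ for $0\leq t\leq\varepsilon$. Let $Y$ be a small neighbourhood of $(z_0,q_0,v_0)$ and $J$ a small neighbourhood of $q_0+\varepsilon\eta_0$. For $y=(z,q,v)\in Y$ and $a\in J$, put
\[
\xi_a(y)=\frac{a-q}{\varepsilon},\quad
\alpha_a(y)=P\Big(z,a,v,\frac{a-q}{\varepsilon}\Big),\quad
\beta_a(y)=Q\Big(z,a,v,\frac{a-q}{\varepsilon}\Big).
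\]
For fixed $a$, these functions are polynomial in $q$ and $v$. So Lemma \ref{interp} applies with $R=\cO(\Delta)[q,v]$, $P_y=P(z,q,v,\cdot)$ and $Q_y=Q(z,q,v,\cdot)$. It gives $A$ and $C\neq0$ in $\cO(\Delta)[q,v,\eta]$ with $AQ=CP$ on $Y\times\C^n$. By analyticity this holds on $\Delta\times\Delta'\times\C^{2n}$, and $f=A/C$.
\end{proof}

\section{Integrals on hyperk\"ahler manifolds}

In this section $M=M_1\times\dots\times M_r$ is a compact, simply connected hyperk\"ahler manifold. We fix a general induced complex structure $I$ (Claim \ref{generic}), and use the notation of Subsection \ref{sec-kahler} for $(M,I)$.

\subsection{Holomorphic sections of $\cR_d$}

\begin{proposition}\label{sections}
Let $L$ be a holomorphic line bundle on $(M,I)$, and $S$ a nonzero holomorphic section of $\cR_d\otimes L$. Then $S=p(H_1,\dots,H_r)\otimes s$, where $p$ is a polynomial with constant coefficients and $s$ is a nowhere vanishing holomorphic section of $L$.
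\end{proposition}

\begin{proof}
Since $I$ is general, $L$ has degree zero. Give it a metric as in Theorem \ref{bochner}.

\step{1} Let
\[
E=\bigoplus_{a+b\leq d}\Sym^a\Omega^1M\otimes\Sym^bT^{1,0}M
\]
be the holomorphic bundle of polynomials in $(v,\eta)$ of degree at most $d$. In a local holomorphic trivialization of $L$, the section $S$ is a polynomial $S(z,q,v,\eta)$ with holomorphic coefficients. Put
\[
\sigma_k^{i_1\dots i_k}=\frac{\partial^kS}{\partial q_{i_1}\cdots\partial q_{i_k}}\bigg|_{q=\partial\varphi}.
\]
The transition maps are affine in $q$, with linear part that of a covector. So $\sigma_k$ is a globally defined smooth section of $\Sym^kT^{1,0}M\otimes E\otimes L$. The chain rule gives
\begin{equation}\label{dbar}
\bar\partial\sigma_k^{i_1\dots i_k}=\sigma_{k+1}^{i_1\dots i_kl}\,g_{l\bar j}\,d\bar z^j.
\end{equation}

\step{2} We have $\sigma_0\neq0$ and $\sigma_{d+1}=0$. Let $k$ be the largest index such that $\sigma_k$ is not identically zero. By \eqref{dbar}, $\sigma_k$ is holomorphic, and by Theorem \ref{bochner} it is parallel.

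Suppose that $k\geq1$. By \eqref{dbar}, the form $\bar\partial\sigma_{k-1}$ is a contraction of $\sigma_k$ with the metric, so it is parallel too. A parallel form is annihilated by $\bar\partial^*$. Therefore
\[
\|\bar\partial\sigma_{k-1}\|^2_{L^2}=(\sigma_{k-1},\bar\partial^*\bar\partial\sigma_{k-1})_{L^2}=0.
\]
Since $g$ is nondegenerate, \eqref{dbar} gives $\sigma_k=0$, a contradiction. Hence $k=0$, and $\sigma_0$ is parallel.

\step{3} The substitution $\eta_i=g_{i\bar j}\bar v^j$ commutes with parallel transport. So $S$ is a parallel $L$-valued polynomial on $TM$. It spans a parallel line subbundle of the bundle of polynomials on $TM$. The holonomy group $\prod_a\Sp(n_a)$ has no nontrivial characters, so this subbundle is spanned by a parallel polynomial $p$. Each $\Sp(n_a)$ is transitive on the unit sphere of $T_xM_a$. Hence $p$ is invariant under $\prod_a\operatorname{O}(4n_a)$, and it is a polynomial in $H_1,\dots,H_r$. Now $S=p\otimes s$, where $s$ is a nonzero parallel section of $L$. Such a section is holomorphic and has no zeros.
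\end{proof}

\begin{proposition}\label{half}
Let $f\in\cK(M)$ satisfy $D''f=0$. Then $f\in\C(H_1,\dots,H_r)$.
\end{proposition}

\begin{proof}
We may assume $f\neq0$. Let $\cN_d\subset\cR_d\oplus\cR_d$ be the sheaf of pairs $(A,C)$ with $A=fC$. By Proposition \ref{rational}, near each point we can write $f=A_0/C_0$ with $A_0,C_0\in\cR_e$ for some $e$. There $\cN_d$ is the kernel of the homomorphism of vector bundles
\[
\cR_d\oplus\cR_d\to\cR_{d+e},\qquad (A,C)\mapsto AC_0-CA_0.
\]
Hence $\cN_d$ is a coherent reflexive sheaf, and it is nonzero for large $d$.

Let $d$ be minimal with $\cN_d\neq0$. Fix $x\in M$ and put $K=\Frac\cO_x$. In the factorial ring $K[q,v,\eta]$, the solutions of $A=fC$ are the polynomial multiples of one coprime solution. Those of minimal degree form a one-dimensional space over $K$. Thus $\cN_d$ has rank one. A reflexive sheaf of rank one on a complex manifold is a line bundle (\cite[Chapter II, \S1.1]{OSS}).

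Put $L=\cN_d^*$. The two projections $\cN_d\to\cR_d$ are nonzero holomorphic sections $A,C$ of $\cR_d\otimes L$, and $f=A/C$. By Proposition \ref{sections}, $A=p_1\otimes s_1$ and $C=p_2\otimes s_2$, where $p_1,p_2$ are polynomials in the $H_a$. The quotient $s_1/s_2$ is a holomorphic function on $M$, so it is constant.
\end{proof}

\subsection{The field of rational integrals}

\begin{theorem}\label{field}
For every $x\in M$ we have $\cI_x=\C(H_1,\dots,H_r)$.
\end{theorem}

\begin{proof}
By Theorem \ref{cont}, it suffices to consider a nonzero global section $F\in\cI(M)$. We pass to lowest terms, as in Ziglin's work \cite{Z}.

\step{1} Locally write $F=P/Q$, and let $P_0$ and $Q_0$ be the nonzero components of lowest weight of $P$ and $Q$. Put
\[
F_0=P_0/Q_0,\qquad w(F)=\operatorname{weight}(P_0)-\operatorname{weight}(Q_0).
\]
Taking the lowest component is multiplicative, so $F_0$ and $w(F)$ do not depend on the choice of $P$ and $Q$. The coefficients are analytic, so $w(F)$ is constant on $M$, and $F_0$ is a global section of $\cK$. The component of lowest possible weight in $Q\,DP-P\,DQ=0$ is
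\[
Q_0\,D''P_0-P_0\,D''Q_0=0.
\]
Hence $D''F_0=0$, and Proposition \ref{half} gives $F_0\in\C(H_1,\dots,H_r)$. The functions $H_a$ have weight zero. We conclude that $w(F)=0$ for every nonzero $F\in\cI(M)$.

\step{2} Since $F_0$ is a function of the $H_a$, the difference $F-F_0$ belongs to $\cI(M)$. If it were nonzero, we would have $w(F-F_0)>w(F)=0$, contrary to Step 1. Thus $F=F_0$.
\end{proof}

\subsection{Algebraic and meromorphic integrals}\label{sec-alg}

The reduction of algebraic integrals to rational ones goes back to Bruns. We need a version with low regularity in the base.

\begin{lemma}\label{reduction}
Let $Z$ be a smooth vector field on $U\times\R^m$, $U\subset\R^m$ open, whose coefficients are polynomial in $u\in\R^m$. Let $F$ be algebraic in the velocities on a nonempty open set $W\subset U\times\R^m$, with $ZF=0$. Then, on some nonempty open subset of $W$, the form $dF$ is a pointwise linear combination of forms $d(P_i/Q)$. Here $P_i$ and $Q$ are polynomials in $u$ with $C^1$ coefficients, and $Q\,ZP_i-P_i\,ZQ=0$.
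\end{lemma}

\begin{proof}
We may assume that $W=U\times U'$ is a product of balls. Let $\Sigma(e,d)$ be the set of $x\in U$ for which some nonzero polynomial $\Phi(u,t)$, with $\deg_t\Phi\leq e$ and $\deg_u\Phi\leq d$, vanishes on the graph of $F(x,\cdot)$. These sets are closed and cover $U$. By Baire's theorem, one of them has nonempty interior. Take the least $e$ for which this happens, and a corresponding $d$. Then $e\geq1$. By Baire's theorem again, the set $U_0=U\setminus\bigcup_{d'}\Sigma(e-1,d')$ is dense in $U$.

The equations $\Phi(u,F(x,u))=0$, $u\in U'$, form a linear system for the coefficients of $\Phi$, and its entries are $C^1$ in $x$. Shrink $U$ to an open subset of $\Sigma(e,d)$ on which the rank of this system is constant. After shrinking $U$ again, Cramer's rule gives a nowhere zero solution $\Phi=\sum_{i=0}^eP_i(x,u)t^i$ with $C^1$ coefficients. Put $Q=P_e$. For $x\in U_0$ we have $Q(x,\cdot)\neq0$.

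Apply $Z$ to the identity $\sum P_iF^i=0$ and eliminate $F^e$. This gives
\[
\sum_{i<e}(Q\,ZP_i-P_i\,ZQ)F^i=0.
\]
For $x\in U_0$, all coefficients of this relation must be zero polynomials in $u$. By continuity they are zero for all $x\in U$. Likewise, for $x\in U_0$, the nonzero polynomial $Q\,\partial_t\Phi$ does not vanish identically on the graph of $F(x,\cdot)$. On the open set where $Q\,\partial_t\Phi(x,u,F)\neq0$, we have
\[
dF=-\frac{Q}{\partial_t\Phi(x,u,F)}\sum_{i<e}F^i\,d(P_i/Q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Apply Lemma \ref{reduction} to $Z=D$ on any open subset of $W$ lying over a chart. By Proposition \ref{local}, each $P_i/Q$ coincides locally with a section of $\cI$, on the dense open set where both are defined. By Theorem \ref{field}, it is trivial. Thus every nonempty open subset of $W$ contains a point where $dF\wedge dH_1\wedge\dots\wedge dH_r=0$. This form is continuous, so it vanishes on $W$.
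\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
Let $(x,0)\in W$ and $F=P/Q$ with $P,Q$ analytic. Expand $P$ and $Q$ in Taylor series in $u$ near $(x,0)$. Division gives a formal Laurent series
\[
F(y,tu)=\sum_{j\geq j_0}t^jF_j(y,u),
\]
where $F_j\in\cK_x$ is homogeneous of degree $j$. The derivation $D$ is homogeneous, so $DF_j=0$ for all $j$. By Theorem \ref{field}, each $F_j$ is a function of $H_1,\dots,H_r$.

Let $\Theta$ be the horizontal lift of a local analytic vector field, or the vertical vector field defined by a local analytic section of $\bigoplus_a\mathfrak{so}(TM_a)$. Then $\Theta$ commutes with the dilations of the fibres, and $\Theta F_j=0$ for all $j$. Hence $Q\,\Theta P-P\,\Theta Q$ has zero Taylor series, and $\Theta F=0$ near $(x,0)$. These vector fields span $\bigcap_a\ker dH_a$ wherever all $H_a$ are nonzero. So $F$ is trivial near $(x,0)$, and by analyticity on $W$.
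\end{proof}

\subsection{Potentials and magnetic fields}\label{sec-forces}

\begin{proof}[Proof of Theorem \ref{forces}]
The vector field of \eqref{newton} is $Z=D+D_0+D_{-1}$, where $D_0$ preserves the degree in $u$ and $D_{-1}$ lowers it by one. By Lemma \ref{reduction} and continuity, it suffices to prove that $df\wedge d\cE=0$ when $f$ is a quotient of polynomials in $u$ with $C^1$ coefficients and $Zf=0$.

\step{1} The degree in $u$ of the denominator of $f$ is locally constant on a dense open subset of the base. By continuity, we may work near a point $x$ of this subset. Choose a connected open cone $W\subset TM$ which meets $T_xM$, avoids the zero section, and on which the top homogeneous part of the denominator has no zeros.

Let $P,Q$ be polynomials in $u$ with $C^1$ coefficients, and denote their homogeneous parts by $P_j,Q_j$. We say that $h=P/Q$ {\bf has order at most $N$} if, for some $s$, we have $\deg Q=s$, $\deg P\leq s+N$, and $Q_s$ has no zeros on $W$. Then $f$ has order at most $N$ for some $N$.

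\step{2} Let $h=P/Q$ be an integral of $Z$ of order at most $N$, and put $h_N=P_{s+N}/Q_s$. The component of degree $2s+N+1$ of $Q\,ZP-P\,ZQ=0$ gives $Dh_N=0$. By Theorem \ref{main} (i), $h_N$ is constant on the connected set of unit vectors in $W$. Thus $h_N=c|u|^N$ on $W$.

If $N$ is odd, then $c=0$, because $|u|$ is not a rational function of $u$. In this case $h$ has order at most $N-1$. If $N$ is even, then $h-c\,\cE^{N/2}$ is an integral of $Z$ of order at most $N-1$.

\step{3} By induction, for every $k$ there is a Laurent polynomial $\rho_k$ such that $f-\rho_k(\cE)$ has order at most $-k$. Its first partial derivatives are then $O(t^{-k})$ along each ray $(y,tu)$ in $W$, as $t\to\infty$. Since
\[
df\wedge d\cE=d\big(f-\rho_k(\cE)\big)\wedge d\cE,
\]
the coefficients of $df\wedge d\cE$ decay faster than any power of $t$ along these rays. They are rational functions of $t$, so they vanish on $W$. They are also rational in $u$, so they vanish at every point of $T_xM$ where $f$ is defined.
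\end{proof}

\end{document}
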